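# A short proof of the windrose planarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini et al. characterized the plane graphs that can be drawn with every edge monotone in a prescribed quadrant. They gave an O(n log³ n) test, and a drawing on the 3n × 3n grid with at most one bend per edge and at most 2n − 5 bends in total. We give a short proof of the whole theorem. The construction applies two local rules and then sorts the vertices twice. It needs no enclosing frames, no case analysis of faces, and no global order for inserting the bends. Its correctness rests only on Euler's formula and elementary plane geometry.

## 1. The theorem

Number the open quadrants NE, NW, SW, SE as 0, 1, 2, 3, modulo 4. Each edge has two orientations, called *darts*. *Quadrant constraints* assign a quadrant q(d) to each dart d, with opposite darts getting opposite quadrants.

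A *windrose drawing* of a plane graph is a crossing-free drawing, with the given cyclic orders and outer face, such that every edge is strictly monotone in x and in y, and the head of each dart d lies in quadrant q(d) of its tail.

A *corner* is a pair (d, d′) of darts leaving a vertex, where d′ is the next dart after d counterclockwise. At a vertex of degree one, d′ = d. Each corner lies in a face, and the *length* of a face is its number of corners. A *labeling* gives each corner an integer a ≥ 0 such that:

- **(L1)** the label of (d, d′) is congruent to q(d′) − q(d) modulo 4;
- **(L2)** the labels at each vertex sum to 4;
- **(L3)** the labels in a face of length k sum to 2k − 4 for an inner face, and to 2k + 4 for the outer face.

Multiplied by 90°, these are the angular labelings of [1]. Choosing the corners with label 4 is called a large-angle assignment there. As in [1], the input graph is simple and connected. The cases n ≤ 2 are trivial.

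**Theorem** (Angelini et al. [1]). *Let G be a simple connected plane graph with n ≥ 3 vertices and quadrant constraints.*

1. *G has a windrose drawing if and only if it has a labeling.*
2. *From a labeling one can compute, in O(n) time, a windrose drawing with at most one bend per edge and at most 2n − 5 bends in total, whose vertices and bends lie on the 3n × 3n grid.*
3. *In O(n log³ n) time one can find a labeling or decide that none exists. For triangulations, O(n) time suffices.*

Our coordinates will lie in {1, …, 3n − 5}.

## 2. Previous work and what is new

To my knowledge, the only previous proof of the full theorem is that of Angelini, Da Lozzo, Di Battista, Di Donato, Kindermann, Rote and Rutter [1, Sections 3–5]. Its main work is part 2, which goes as follows.

- Enclose G in a new triangle and triangulate it. This uses seven ear patterns and two separate arguments to exclude parallel edges.
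- Remove the 180° angles one at a time by subdividing edges. The order comes from extremal monotone paths and the nested subgraphs they bound. Further arguments show that no edge is subdivided twice and that the order can be found in linear time.
- Add a second frame of four vertices, connect it to the boundary, and verify the labeling again.
- Take coordinates from two topological orders, and prove planarity by counting how often the frame's interior is covered.

Brückner and Chekan [2] later gave a simple criterion for a drawing to exist, in terms of upward planar embeddings. Their route uses the upward planarity theorems of Bertolazzi et al. [3] and of Di Battista and Tamassia [4]. It does not bound the bends or the area, for which they cite [1].

What is new here is the proof of part 2. Three observations remove the machinery in the first three items above.

1. **Parallel edges need not be avoided.** Both of our lemmas hold for multigraphs. One ear rule then triangulates every inner face.
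2. **The bends need no global order.** We insert them all at once and then repair each triangle separately, by one rule. The bend bounds and the running time are immediate.
3. **No frame is needed.** The same ear rule makes the outer boundary monotone. An argument along horizontal lines shows that this suffices for planarity, even with cut vertices and bridges.

I keep the following ideas from [1]: the labelings, cutting ears, joining a subdivision vertex to the opposite corner, and using two topological orders. Section 5 also follows [1] and is included for completeness. Its maximum-flow routine [5], needed only for the time bound in part 3, is the only cited result we use.

Finding angles by network flow goes back to [6] and [3], and bending transitive edges to [7]. Similar corner labels occur in rectangle-of-influence drawings [8]. Deducing planarity from local conditions is a standard technique; see for example [9].

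## 3. Two lemmas

A *labeled graph* is a connected plane multigraph, loops allowed, with quadrant constraints and a labeling. We always walk around a face with the face on our left.

Suppose a walk enters a vertex along a dart e and leaves along e′, and the labels on its left at that vertex sum to a. We say that it *turns* by 2 − a. By (L1) and (L2),

$$-2\le \text{turn}\le 2,\qquad \text{turn}\equiv q(e')-q(e)\pmod 4. \tag{1}$$

For a corner on a face walk, this congruence is just (L1). Condition (L3) says that the total turn is 4 for an inner face and −4 for the outer face.

**Lemma 1.** *In a labeled graph, the rightward darts (q ∈ {3, 0}) form an acyclic digraph. So do the upward darts (q ∈ {0, 1}).*

*Proof.* Suppose one of the two digraphs has a simple directed cycle, of length k. Traverse it with its interior on the left, reversing it if necessary. For some fixed j, each of its darts has quadrant j + ε with ε ∈ {0, 1}. By (1), each turn is congruent modulo 4 to the change in ε and differs from it by at most 3. So the two are equal, and the total turn is 0.

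Now let n′ vertices, m′ edges and f′ faces lie strictly inside the cycle. By (L3), the labels in these faces sum to 2(2m′ + k) − 4f′. By (L2), the inside vertices account for 4n′ of this sum. So by Euler's formula the total turn is

$$2k-\bigl(2(2m'+k)-4f'-4n'\bigr)=4(n'-m'+f')=4,$$

a contradiction. ∎

In particular, a labeled graph has no loops, so a face of length 3 has three distinct vertices. The labels of an inner triangle sum to 2. We call the triangle *good* if they are 0, 1, 1, and *flat* if they are 0, 0, 2.

We measure geometric angles in units of 90°. If every dart d is drawn as a segment pointing into its quadrant, its direction is q(d) + ρ(d) with 0 < ρ(d) < 1. Opposite darts have the same ρ. For a corner (d, d′) with label a, put

$$\theta=a+\rho(d')-\rho(d). \tag{2}$$

By (L1), θ is congruent modulo 4 to the counterclockwise angle from d to d′. The ρ terms cancel when (2) is summed around a vertex or a face.

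**Lemma 2.** *Let H be a labeled graph in which every inner face is a good triangle and every label in the outer face is at least 2. Place the vertices in any way such that every dart, drawn straight, points into its quadrant. Then the result is a windrose drawing of H.*

*Proof.* **Around each vertex.** Each inner face has a label 1. There its walk passes from a quadrant j to quadrant j + 1, which is a strict left turn. So every inner face is drawn as a nondegenerate counterclockwise triangle.

It follows that θ > 0 at every corner. This is clear if a ≥ 1. If a = 0, the corner is in an inner face, so θ ∈ (−1, 1) is congruent modulo 4 to an angle of a triangle, and is therefore positive.

The values θ at a vertex sum to 4. Hence its darts leave in distinct directions and in the prescribed cyclic order, and its corners appear as the sectors between them.

**No crossings.** A *point of H* is a vertex or an interior point of an edge. No edge is horizontal, so each point p has a *west face*: the face owning the sector at p, or the side of p's edge, that lies immediately west of p. Likewise p has an *east face*. Fix a horizontal line, and let P be the finite set of points of H drawn on it. We show that they have distinct x-coordinates.

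The turns of the outer walk are at most 0 and sum to −4. By (1), its quadrant runs backwards exactly once around the four quadrants. So the walk consists of one ascending stretch and one descending stretch. In the interior of the descending stretch, the left side of the walk is its east side. Hence any point whose west face is the outer face lies on the ascending stretch, and *P contains at most one such point*.

For every other p ∈ P, the west face is a triangle T. Move west from p across T to the point p′ ∈ P on the other side of T. Then x(p′) < x(p). Also T is the east face of p′, so p′ determines p.

Starting anywhere in P and iterating p ↦ p′, we must therefore end at the one exceptional point. Since the map is injective, all of P lies on a single chain, along which x strictly decreases.

So the drawing is crossing-free and has the prescribed cyclic orders. The inner faces of H are counterclockwise triangles and hence bounded, so the outer face is also the prescribed one. ∎

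## 4. From a labeling to a drawing

We prove part 2, which includes the "if" direction of part 1. We extend G to a graph satisfying the hypotheses of Lemma 2, using two operations that preserve (L1)–(L3).

*Subdividing an edge.* Both halves inherit the edge's quadrant constraint, and both new corners get label 2.

*Adding a chord.* Join two corners of a face by a new edge that cuts off an inner face F. Split each of the two labels into two nonnegative integers so that F has total turn 4.

Adding a chord clearly preserves (L2). There are two more corners and the label sum is unchanged, so the two new faces together turn by 4 more than the old one. This gives (L3). Choose the chord's quadrant so that (L1) holds at one of its two corners in F. Since the turns of F sum to 0 modulo 4, (L1) holds at the other too. It holds at the remaining two new corners by subtraction. The chord may be parallel to an existing edge.

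### Step 1: Cut ears

Suppose some face, inner or outer, has length k ≥ 4 and a label at most 1. Then its walk has consecutive labels a, b with

$$a\le 1,\qquad a+b\ge 2.$$

Otherwise, starting at a label at most 1 and going around the face, we would find that every two consecutive labels sum to at most 1. The label sum would be at most k/2 < 2k − 4, contrary to (L3).

Let u, v, w be consecutive corners with these labels a at v and b at w. Add the chord uw alongside the two edges. Give the new triangle the labels

$$(0,\ a,\ 2-a)\quad\text{at}\quad(u,\ v,\ w).$$

The rest of the face keeps the old label at u and has label a + b − 2 ≥ 0 at w. Repeat as long as possible.

All faces have length at least 3 initially, and this remains true. There are still n vertices, so by Euler's formula there are never more than 2n − 4 faces. Thus the process stops, with **at most 2n − 5 inner faces**. At that point:

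- Every inner face is a triangle, because its average label is less than 2 and so it has a label at most 1.
- Every outer label is at least 2. For length at least 4 this is the stopping condition. For length 3, the labels are at most 4 and sum to 10.

### Step 2: Insert bends and split triangles

The *base* of a flat triangle is the side between its two labels 0. Subdivide, once, every edge that is the base of some flat triangle. Call the new vertices *bends*. There are at most 2n − 5 of them, and no more vertices will be added.

Now treat each inner triangle of Step 1 separately. We still call a face a triangle when its sides carry bends that have label 2 in that face; these contribute no turn. Let a triangle uvw have labels α, β, 2 − α − β, and let z be such a bend on the side uv. If α, β ≤ 1, add the chord zw, with labels

$$(\alpha,\ 1,\ 1-\alpha)\ \text{ at }\ (u,z,w),\qquad (1,\ \beta,\ 1-\beta)\ \text{ at }\ (z,v,w).$$

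This splits the labels at z and w correctly, and **both new triangles are good**.

In a flat triangle, apply this rule first to the bend on the base, where α = β = 0. In a good triangle, the condition α, β ≤ 1 holds on every side, so the rule handles all remaining bends in any order. After at most three chords, the triangle of Step 1 is divided into good triangles with no bends in the interior of their sides.

Call the resulting graph H. Its outer face has gained only labels 2, so H satisfies the hypotheses of Lemma 2. It has at most 3n − 5 vertices.

### Step 3: Sort twice

By Lemma 1, the rightward darts of H admit a topological order, and so do the upward darts. Let x(v) and y(v) be the ranks of v in these two orders. Then every dart points into its quadrant. By Lemma 2, we obtain a straight-line windrose drawing of H with coordinates in {1, …, 3n − 5}.

Erase all chords and the bends on them. Each edge of G is now one segment, or two segments pointing into the same quadrant. This is a windrose drawing of G with at most one bend per edge and at most 2n − 5 bends.

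For the running time, keep a worklist of the corners at which the rule of Step 1 applies. The condition can be checked in constant time, and a cut affects it at only a constant number of corners. So Step 1 takes O(n) time. Step 2 takes constant time per triangle, and Step 3 is two topological sorts. This proves part 2. ∎

## 5. Necessity and the test

**A drawing gives a labeling.** First make the windrose drawing polygonal. Draw a horizontal line through every vertex, and one more between every two consecutive such lines. In each strip, replace each piece of an edge by the segment with the same ends. The pieces have distinct ends on the boundary line that contains no vertex, and they keep their left-to-right order. So the result is again a windrose drawing.

Regard the break points as vertices. At each corner let θ ∈ (0, 4] be the geometric angle, and define a by (2). Then a is an integer satisfying (L1), and a > −1, so a ≥ 0.

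The angles θ sum to 4 around a vertex. By the angle-sum formula for polygons, they sum to 2k − 4 in an inner face of length k, and to 2k + 4 in the outer face. The ρ terms cancel in these sums, which gives (L2) and (L3). By (L1) and (L2), both labels at a break point are 2. Suppressing the break points therefore leaves a labeling of G. This completes part 1. ∎

**Finding a labeling.** For each corner (d, d′), let r ∈ {0, 1, 2, 3} be the residue of q(d′) − q(d). Condition (L1) says that a = r + 4t for an integer t ≥ 0. Conditions (L2) and (L3) then prescribe the sum s(v) ≤ 1 of the values t at each vertex v, and their sum s(f) in each face f. Reject unless all these prescribed sums are nonnegative integers.

Build a network with a node for each vertex and each face. For each corner, add an arc of capacity 1 from its vertex to its face. Give each vertex v its own source, attached by an arc of capacity s(v). Give each face f its own sink, attached by an arc of capacity s(f). This network is planar and has size O(n). Labelings correspond exactly to integral flows that saturate all source and sink arcs.

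The algorithm of Borradaile, Klein, Mozes, Nussbaum and Wulff-Nilsen [5] computes a maximum flow in an N-node directed planar network with multiple sources and sinks in O(N log³ N) time. The flow is integral when the capacities are. One call therefore finds a labeling or shows that none exists.

If G is a triangulation, the labels in each inner face must sum to 2, so t = 0 there. Then (L2) determines the three outer labels, and this single candidate can be checked in O(n) time. This proves part 3. ∎
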